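\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\dzz}{i\,dz\wedge d\overline{z}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\oh}{\widehat{\omega}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
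\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The $G_2$-Laplacian Flow on Torus Bundles over Non-K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the long-time behaviour of the $G_2$-Laplacian flow for closed $G_2$-structures of K\"ahler type on flat $T^3$-bundles over compact complex surfaces. When the monodromy is unbounded, the base is an Inoue surface or a non-K\"ahler properly elliptic surface, and the total space has no torsion-free $G_2$-structure. With no smallness assumption and no symmetry along the base, we prove that the flow exists for all time, is of Type III, and converges on the universal cover, after rescaling, to a homogeneous expanding soliton. The rescaled compact manifolds collapse to a circle in the first case, and to the elliptic surface with a locally homogeneous metric in the second.
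\end{abstract}

\tableofcontents

\section{Introduction}

When a geometric flow has no stationary point to converge to, one expects its behaviour at large times to be described by self-similar solutions. Results of this kind are known for the three-dimensional Ricci flow \cite{Lot10}, and there are related collapsing theorems for the K\"ahler--Ricci flow \cite{ST07} and the Chern--Ricci flow \cite{FTWZ16,TW13}. This paper concerns the corresponding problem for Bryant's Laplacian flow \cite{Bry06} of closed $G_2$-structures,
\begin{equation}
\label{eqn-flow}
\partial_t\varphi_t=\Delta_{\varphi_t}\varphi_t .
\end{equation}

Many homogeneous expanding solitons of \eqref{eqn-flow} are known \cite{FR20,Lau17}. It is natural to ask whether they govern the flow on compact manifolds when the initial data is far from homogeneous. The convergence theorems for inhomogeneous data on compact manifolds in \cite{FHY24,HWY18,LW19,PS22} all have torsion-free limits. On compact manifolds without a torsion-free structure, the long-time results in the literature known to us concern locally homogeneous or extremally Ricci-pinched data, for which the flow is an ordinary differential equation \cite{Bry06,FFM16,FR21,Lau17}. In the non-compact setting, expanding limits arise from spacelike mean curvature flow \cite{LL21}. We will answer the question affirmatively for an infinite-dimensional class of data, of arbitrary size, on two infinite families of compact $7$-manifolds.

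Let $X$ be a compact connected complex surface with universal cover $\Xt$ and deck group $\Gamma$. A function or form $\xi$ on $\Xt$ has \emph{weight} $\chi$, for a character $\chi$ of $\Gamma$, if $\gamma^*\xi=\chi(\gamma)\xi$ for all $\gamma\in\Gamma$. Suppose that we are given:
\begin{itemize}
\item a K\"ahler form $\omega$ on $\Xt$ of weight $\chi\colon\Gamma\to\R_{>0}$;
\item a nowhere vanishing holomorphic $2$-form $\Omega$ on $\Xt$ of weight $\zeta\colon\Gamma\to\CC^*$;
\item a lattice $\Lambda$ in $\R^3=\R\times\CC$, with coordinates $r^1$ and $s=r^2+ir^3$, which is preserved by the action $\gamma\cdot(r^1,s)=(r^1/\chi(\gamma),\,s/\overline{\zeta(\gamma)})$.
\end{itemize}
The last condition forces $\chi|\zeta|^2=1$. Put $T^3=\R^3/\Lambda$. The $3$-form
\begin{equation}
\label{eqn-ansatz}
\varphi(\omega)=dr^1\wedge dr^2\wedge dr^3-dr^1\wedge\omega-dr^2\wedge\Re\Omega-dr^3\wedge\Im\Omega
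\end{equation}
is $\Gamma$-invariant, since its last two terms are $-\Re(d\overline{s}\wedge\Omega)$. It defines a closed $G_2$-structure on the compact manifold $M^7=(T^3\times\Xt)/\Gamma$, and we say that this structure is of \emph{K\"ahler type}.

For trivial characters, Picard and Suan \cite{PS22} reduced \eqref{eqn-flow} to a complex Monge--Amp\`ere flow and proved convergence to a torsion-free structure, using estimates from \cite{PZ19}. After passing to a finite cover, this settles the case $\chi\equiv1$ (see Remark \ref{rmk-unitary}). Our main result treats all the remaining cases.

\begin{thm}
\label{thm-main}
Let $\varphi$ be a closed $G_2$-structure of K\"ahler type on $M$ with $\chi\not\equiv1$. Then $M$ has no torsion-free $G_2$-structure, and one of the following holds:
\begin{itemize}
\item[\emph{(I)}] $X$ is an Inoue surface of type $S^0$, whose defining matrix has real eigenvalue $\alpha>1$;
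\item[\emph{(E)}] $X$ is a minimal non-K\"ahler properly elliptic surface.
\end{itemize}
The Laplacian flow $\varphi_t$ starting from $\varphi$ exists for all $t\geq0$ and has the following properties.
\begin{enumerate}[(a)]
\item For $t\geq1$ and $k\geq0$ we have $|\nabla^k\Rm(g_{\varphi_t})|\leq C_kt^{-1-k/2}$.
\item As $t\to\infty$, and for any choice of base points, the universal covers $(\widetilde{M},t^{-3/2}\varphi_t)$ converge smoothly, in the pointed Cheeger--Gromov sense, to a homogeneous expanding Laplacian soliton with non-zero torsion. This soliton depends only on which of \emph{(I)} and \emph{(E)} holds.
\item The scalar curvature satisfies $tR\to-\frac34$ uniformly in case \emph{(I)}, and $tR\to-3$ uniformly in case \emph{(E)}. The volume is asymptotic to a positive multiple of $t^{1/2}$ and of $t^2$, respectively.
\item The spaces $(M,t^{-1}g_{\varphi_t})$ converge in the Gromov--Hausdorff sense. In case \emph{(I)} the limit is a circle of length $2\log\alpha$. In case \emph{(E)} it is $X$ with the locally homogeneous metric \eqref{eqn-limit-E}.
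\end{enumerate}
\end{thm}

Both cases occur, and they contain initial data which is not locally homogeneous (see \S\ref{subsect-examples}). To prove the theorem we study the flow of K\"ahler forms of weight $\chi$ given by
\begin{equation}
\label{eqn-MA}
\partial_t\omega_t=6\,\ddb\,v(\omega_t),\qquad v(\omega):=\Big(\frac{2\omega^2}{\Omega\wedge\overline{\Omega}}\Big)^{\frac13},\qquad\omega_0=\omega .
\end{equation}

\begin{rmk}
Locally, \eqref{eqn-MA} is the equation of \cite{PS22}. It makes sense globally because $v(\omega)$ has weight $(\chi^2|\zeta|^{-2})^{1/3}=\chi$. This would fail for any exponent other than $\frac13$, and also for the K\"ahler--Ricci flow. The forms $\omega_t/v(\omega_t)$ are locally conformally K\"ahler metrics on $X$.
\end{rmk}

The estimates of \cite{PZ19} do not apply when $\chi\not\equiv1$, since the speed $v$ is not a function on $X$ and does not stay bounded in time. We compare $\omega_t$ instead with an explicit self-similar solution $\oh_t$, defined in \eqref{eqn-model}, and prove the following.

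\begin{thm}
\label{thm-MA}
If $\chi\not\equiv1$, then the solution of \eqref{eqn-MA} exists for all $t\geq0$, and $\sup_{\Xt}|\omega_t-\oh_t|_{\oh_t}\to0$ as $t\to\infty$. Moreover, the rescaled solutions \eqref{eqn-rescaled} converge to $\oh_t$ in $C^\infty_{\mathrm{loc}}$, uniformly in the base point.
\end{thm}

\begin{rmk}
Theorem \ref{thm-main} is restricted to data of K\"ahler type. We do not determine the behaviour of arbitrary closed $G_2$-structures on $M$, nor of the general hypersymplectic flow of Fine and Yao \cite{FY18}, of which \eqref{eqn-MA} is locally a special case. We also claim no novelty for the limiting solitons themselves; see \cite{Lau17} for expanding solitons on solvable groups and \cite{FR20} for non-solvable groups.
\end{rmk}

In summary, a Laplacian flow of K\"ahler type never becomes singular in finite time. It converges either to a torsion-free structure or, after rescaling, to one of two expanding solitons.

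\section{Preliminaries on \texorpdfstring{$G_2$}{G2}-Structures of K\"ahler Type}

\subsection{Review of Closed \texorpdfstring{$G_2$}{G2}-Structures}

We follow the conventions of \cite{Bry06}. A positive $3$-form $\varphi$ on a $7$-manifold determines a metric $g_\varphi$ and a Hodge star $\star$. If $d\varphi=0$, its torsion is the $2$-form $\tau=-\star d\star\varphi$, and
\[
\Delta_\varphi\varphi=d\tau,\qquad R(g_\varphi)=-\tfrac12|\tau|^2 .
\]
On a compact manifold, \eqref{eqn-flow} has a unique short-time solution for closed initial data \cite{BX11}.

\begin{defn}
A closed $G_2$-structure $\varphi$ is an expanding Laplacian soliton if $\Delta_\varphi\varphi=k\varphi+\Lie_V\varphi$ for a constant $k>0$ and a vector field $V$.
\end{defn}

We write $\omega=ig_{j\overline{k}}dz^j\wedge d\overline{z}^k$ and let $g$ be the Riemannian metric $\omega(\cdot,J\cdot)$. With $v=v(\omega)$, set
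\[
e^1=v\,dr^1,\quad e^2=v^{-\frac12}dr^2,\quad e^3=v^{-\frac12}dr^3,\qquad
\sigma_1=v^{-1}\omega,\quad\sigma_2+i\sigma_3=v^{\frac12}\Omega .
\]
Then $\sigma_i\wedge\sigma_j=\delta_{ij}\sigma_1^2$, and $\varphi(\omega)=e^{123}-\sum e^i\wedge\sigma_i$ is in standard form. Therefore
\begin{equation}
\label{eqn-metric}
\begin{aligned}
g_\varphi&=v^2(dr^1)^2+v^{-1}|ds|^2+v^{-1}g,\qquad \mathrm{vol}_\varphi=\tfrac14\,v\,dr^{123}\wedge\Omega\wedge\overline{\Omega},\\
\star\varphi&=\tfrac12\sigma_1^2-e^{23}\wedge\sigma_1-e^{31}\wedge\sigma_2-e^{12}\wedge\sigma_3 .
\end{aligned}
\end{equation}

\subsection{The Base Surface}

Let $(w,z)$ be coordinates on $\HH\times\CC$, where $\HH$ is the upper half-plane, and put
\[
y=\Im w,\qquad\eta=y^{-2}\,i\,dw\wedge d\overline{w}=\ddb(-4\log y).
\]
A matrix in $SL(3,\mathbb{Z})$ with eigenvalues $\alpha>1$ and $\beta,\overline{\beta}\notin\R$ determines a lattice $\Lambda_0\subset\R\times\CC$ invariant under $\operatorname{diag}(\alpha,\beta)$. Note that $\alpha|\beta|^2=1$. An Inoue surface of type $S^0$ is the quotient of $\HH\times\CC$ by the translations in such a lattice and the map $(w,z)\mapsto(\alpha w,\beta z)$ \cite{Ino74}.

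\begin{lem}
\label{lem-psh}
Let $f$ be a continuous plurisubharmonic function on $\Xt$ which has weight $\chi^{-1}$ under a finite index subgroup $\Gamma'\subset\Gamma$. Then $f$ is pluriharmonic.
\end{lem}

\begin{proof}
The current $i\overline{\partial}f\wedge\omega$ descends to the compact surface $\Xt/\Gamma'$. Its differential is the positive measure $\ddb f\wedge\omega$, which therefore has total mass zero.
\end{proof}

\begin{prop}
\label{prop-base}
Suppose that $\chi\not\equiv1$. Then $\Xt$ can be identified with $\HH\times\CC$ so that one of the following holds, and in each case the function $\rho$ has weight $\chi$.
\begin{itemize}
\item[\emph{(I)}] $X$ is an Inoue surface of type $S^0$, presented as above, $\Omega=dw\wedge dz$, and $\rho=y^{-1}$.
\item[\emph{(E)}] $X$ is a minimal non-K\"ahler properly elliptic surface, $\Omega=e^zdw\wedge dz$, and $\rho=|e^z|^{-2}y^{-2}$.
\end{itemize}
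\end{prop}

\begin{proof}
The form $\Omega$ makes $K_X$ a flat line bundle, so $c_1(X)=0$ in real cohomology. In particular $X$ is minimal. By the Enriques--Kodaira classification \cite{BHPV04}, either $K_X$ is torsion, or $X$ is a non-K\"ahler properly elliptic surface, or $X$ is of class VII with $b_2=-c_1^2=0$. In the last case $X$ is a Hopf or Inoue surface, by Bogomolov's theorem \cite{LYZ94,Tel94}. We consider each possibility, recalling that $\chi^{-1}=|\zeta|^2$.

Suppose that $K_X^m$ has a nowhere vanishing section $\Omega_0$, and write $\Omega^m=h\Omega_0$. The function $|h|^{2/m}$ is plurisubharmonic of weight $\chi^{-1}$. By Lemma \ref{lem-psh}, $h$ is constant. Hence $\zeta^m\equiv1$ and $\chi\equiv1$, which is excluded.

Suppose that $X$ is a Hopf surface. Then $\Xt=\CC^2\setminus\{0\}$, and a finite index subgroup of $\Gamma$ is generated by $\gamma(z_1,z_2)=(az_1+\epsilon z_2^m,bz_2)$ with $0<|a|,|b|<1$. By Hartogs' theorem $\Omega$ extends across the origin without vanishing, so $\zeta(\gamma)=ab$. Choose $k>0$ with $|b|^k=|ab|^2$. The function $|z_2|^k$ then contradicts Lemma \ref{lem-psh}.

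Suppose that $X$ is an Inoue surface. Then $\Gamma$ acts affinely on $\HH\times\CC$. If $\Omega=h\,dw\wedge dz$, then $dh/h$ descends to a holomorphic $1$-form on $X$, which vanishes because $b_1(X)=1$. So $h$ is constant. For the types $S^\pm$, one generator of $\Gamma$ has the form $(w,z)\mapsto(\alpha w,\pm z+\text{const})$, and the others preserve both $y$ and $dw\wedge dz$ \cite{Ino74}. Then $y^2$ has weight $|\zeta|^2$, contradicting Lemma \ref{lem-psh}. Thus $X$ is of type $S^0$, and we rescale $z$ so that $h=1$. Since $|\alpha\beta|^2=\alpha$, the function $y^{-1}$ has weight $\chi$.

Finally, suppose that $X$ is minimal, non-K\"ahler and properly elliptic. It has a finite unramified cover $X'$ which is a principal elliptic bundle over a curve $\Sigma$ of genus at least two (see \cite{Wal86,TW13}). So $\Xt=\HH\times\CC$, and $\pi_1(X')$ acts by maps $(w,z)\mapsto(\gamma w,z+b(w))$. Write $\Omega=h\,dw\wedge dz$. The holomorphic function $\partial_zh/h$ descends to $X'$, so it is a constant $a$. If $a=0$, then $h\,dw$ would make $K_\Sigma$ flat, which is impossible. Hence $h=e^{az+k(w)}$ with $a\neq0$, and using $az+k(w)-\log a$ as the new coordinate $z$ gives $\Omega=e^zdw\wedge dz$.

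By Liouville's theorem, every element of $\Gamma$ has the form $(w,z)\mapsto(\gamma w,\epsilon(w)z+b(w))$. The identity $\gamma^*\Omega=\zeta(\gamma)\Omega$ forces $\epsilon=1$ and $e^{b}\gamma'=\zeta(\gamma)$. Since $\Im(\gamma w)=|\gamma'|y$, the function $|e^z|y$ has weight $|\zeta|$. So $\rho$ has weight $\chi$.
\end{proof}

\begin{rmk}
\label{rmk-unitary}
If $\chi\equiv1$, then $X$ is K\"ahler with $c_1=0$, so $K_X$ is torsion. The proof above shows that $\zeta$ has finite order. A finite cover of $M$ is then a product of the kind treated in \cite{PS22}.
\end{rmk}

From now on we assume that $\chi\not\equiv1$. The form $\eta$ is $\Gamma$-invariant. In case (I) the form $\dzz$ has weight $\chi$. In case (E) the form $\vartheta=-\partial\log\rho=dz-iy^{-1}dw$ is $\Gamma$-invariant. For constants $a,c>0$, direct computation gives
\begin{equation}
\label{eqn-rho}
\begin{aligned}
\ddb\rho&=\tfrac12\rho\,\eta,& v(a\,\ddb\rho+c\,\dzz)&=(2ac)^{\frac13}\rho&&\text{in case (I)},\\
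\ddb\rho&=\rho\big(\tfrac12\eta+i\vartheta\wedge\overline{\vartheta}\big),& v(a\,\ddb\rho)&=(2a^2)^{\frac13}\rho&&\text{in case (E)}.
\end{aligned}
\end{equation}
After division by $\rho$, these K\"ahler forms give the Tricerri metrics \cite{Tri82} in case (I) and the standard Vaisman metrics in case (E).

\subsection{Examples}
\label{subsect-examples}

On any Inoue surface of type $S^0$, take $\Omega=dw\wedge dz$ and $\omega=\ddb\rho+\dzz$. The translations in $\Gamma$ act trivially on $\R^3$, and the remaining generator acts by $\operatorname{diag}(\alpha,\beta)$. We may therefore take $\Lambda=\Lambda_0$.

Next, let $\Sigma$ be any compact curve of genus at least two. Remove the zero section from $T^*\Sigma$ and let $X$ be the quotient by fibrewise multiplication by $1/\overline{\beta}$. Let $\Omega$ be the canonical holomorphic symplectic form, let $\rho$ be the inverse of the squared hyperbolic norm, and let $\omega=\ddb\rho$. The action on $\R^3$ is again generated by $\operatorname{diag}(\alpha,\beta)$, and we may take $\Lambda=\Lambda_0$.

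In both families, $\omega$ can be replaced by $\omega+\ddb(\rho f)$ for any $f\in C^\infty(X)$ which keeps it positive. A function with small $C^2$ norm can have arbitrary third derivatives at a point, so we can arrange that $v$ has a critical point. Since $v$ has non-trivial weight, it is not constant. By Lemma \ref{lem-Laplacian} below, the resulting $G_2$-structure has non-constant scalar curvature, so it is not locally homogeneous.

\section{Laplacian Flow of \texorpdfstring{$G_2$}{G2}-Structures of K\"ahler Type}

\subsection{The Hodge Laplacian of \texorpdfstring{$\varphi$}{varphi}}

The following local computation and the change of gauge after it are due to Picard and Suan \cite{PS22}. We include them because our normalization is different. Gradients are taken with respect to $g$.

\begin{lem}
\label{lem-Laplacian}
The $G_2$-structure $\varphi=\varphi(\omega)$ satisfies
\[
\Delta_\varphi\varphi=-6\,dr^1\wedge\ddb v-\Lie_{\nabla v}\varphi,\qquad R(g_\varphi)=-3v^{-1}|\nabla v|_g^2 .
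\]
\end{lem}

\begin{proof}
Put $\theta=d\log v$. By \eqref{eqn-metric},
\[
d\star\varphi=2e^{23}\wedge\theta\wedge\sigma_1-e^{31}\wedge\theta\wedge\sigma_2-e^{12}\wedge\theta\wedge\sigma_3 .
\]
The vector dual to $\theta$ with respect to $v^{-1}g$ is $\nabla v$, and $\star(e^{23}\wedge\theta\wedge\sigma_1)=-e^1\wedge(\nabla v\hook\sigma_1)$, together with cyclic permutations. Hence
\[
\tau=2\,dr^1\wedge(\nabla v\hook\omega)-dr^2\wedge(\nabla v\hook\Re\Omega)-dr^3\wedge(\nabla v\hook\Im\Omega).
\]
This gives $|\tau|^2=6v^{-1}|\nabla v|_g^2$. By Cartan's formula, $d\tau=-\Lie_{\nabla v}\varphi-3\,dr^1\wedge\Lie_{\nabla v}\omega$. Finally, $\Lie_{\nabla v}\omega=2\,\ddb v$.
\end{proof}

\subsection{A Solution from the Monge--Amp\`ere Flow}

We solve \eqref{eqn-MA} in the form $\omega_t=\omega+\ddb u_t$, where $u_t$ is a function of weight $\chi$ and
\begin{equation}
\label{eqn-potential}
\partial_tu_t=6v_t,\qquad v_t:=v(\omega+\ddb u_t),\qquad u_0=0 .
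\end{equation}
This is a strictly parabolic equation for the function $u_t/\rho$ on the compact surface $X$. It has a unique smooth solution on a maximal interval $[0,T_{\max})$.

The function $v_t$ and the metric $g_t$ have the same weight, so $\nabla v_t$ is $\Gamma$-invariant. Thus $-\nabla v_t$ is a vector field on $M$, and it generates diffeomorphisms $\Theta_t$ of $M$ with $\Theta_0=\mathrm{id}$. By Lemma \ref{lem-Laplacian},
\[
\partial_t\big(\Theta_t^*\varphi(\omega_t)\big)=\Theta_t^*\big(-6\,dr^1\wedge\ddb v_t-\Lie_{\nabla v_t}\varphi(\omega_t)\big)=\Theta_t^*\big(\Delta_{\varphi(\omega_t)}\varphi(\omega_t)\big).
\]
By uniqueness, the Laplacian flow starting from $\varphi(\omega)$ is
\begin{equation}
\label{eqn-solution}
\varphi_t=\Theta_t^*\varphi(\omega_t),\qquad0\leq t<T_{\max}.
\end{equation}

\subsection{The Self-Similar Solutions}

Define constants $p$, $\kappa$ and K\"ahler forms $\oh_t$, for $t>0$, by
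\begin{equation}
\label{eqn-model}
\begin{aligned}
p&=\tfrac32,&\kappa&=8\sqrt{2c},&\oh_t&=\kappa t^p\,\ddb\rho+c\,\dzz&&\text{in case (I)},\\
p&=3,&\kappa&=16,&\oh_t&=\kappa t^p\,\ddb\rho&&\text{in case (E)}.
\end{aligned}
\end{equation}
By \eqref{eqn-rho} we have $6v(\oh_t)=p\kappa t^{p-1}\rho$, so $\oh_t$ solves the evolution equation in \eqref{eqn-MA}. In case (I) this holds for every $c>0$. Unless stated otherwise we take
\begin{equation}
\label{eqn-c}
c=\frac{\int_X\omega\wedge y\eta}{\int_X\dzz\wedge y\eta}.
\end{equation}
The form $y\eta$ is closed and has weight $\chi^{-1}$. So the integrands descend to $X$, and by Stokes' theorem $c$ is unchanged if $\omega$ is replaced by $\omega_t$.

The equation has the following scaling symmetry. Let $\lambda>0$, and let $F$ be an automorphism of $\Xt$ with $F^*\Omega=b\,\Omega$ for a constant $b$. Let $\Psi$ act on $\widetilde{M}=\R^3\times\Xt$ by $F$ on $\Xt$ and by $(r^1,s)\mapsto(\lambda^{-3/2}|b|^2r^1,\ \lambda^{3/2}s/\overline{b})$ on $\R^3$. Then, for any K\"ahler form $\omega'$ on $\Xt$,
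\begin{equation}
\label{eqn-scaling}
\lambda^{-\frac32}\Psi^*\varphi(\omega')=\varphi\big(\lambda^{-3}|b|^2F^*\omega'\big),\qquad
v\big(\lambda^{-3}|b|^2F^*\omega'\big)=\lambda^{-2}|b|^2F^*v(\omega').
\end{equation}
In particular, $\lambda^{-3}|b|^2F^*\omega_{\lambda t}$ solves the same evolution equation as $\omega_t$.

For $x=(w_x,z_x)\in\Xt$, with $y_x=\Im w_x$, we use the automorphism
\[
F_{\lambda,x}(w,z)=(\Re w_x+y_xw,\ z_x+\mu z),\qquad
\mu=\begin{cases}\lambda^{3/4}y_x^{-1/2}&\text{in case (I)},\\1&\text{in case (E)},\end{cases}
\]
and denote the corresponding map of $\widetilde{M}$ by $\Psi_{\lambda,x}$. The map $F_{\lambda,x}$ sends $o=(i,0)$ to $x$. It satisfies $F_{\lambda,x}^*\rho=\rho(x)\rho$ and $|b|^2=\lambda^{3-p}/\rho(x)$. The rescaled solutions are therefore
\begin{equation}
\label{eqn-rescaled}
\omega_t^{\lambda,x}=\lambda^{-p}\rho(x)^{-1}F_{\lambda,x}^*\omega_{\lambda t}.
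\end{equation}
The same operation applied to $\oh_t$ returns $\oh_t$.

\begin{lem}
\label{lem-soliton}
The form $\widehat{\varphi}=\varphi(\oh_1)$ is a homogeneous expanding soliton on $\widetilde{M}$. Its scalar curvature is $-\frac34$ in case \emph{(I)} and $-3$ in case \emph{(E)}. Up to diffeomorphism it does not depend on $c$.
\end{lem}

\begin{proof}
By \eqref{eqn-scaling} we have $\Psi_{\lambda,x}^*\varphi(\oh_\lambda)=\lambda^{3/2}\widehat{\varphi}$. So the maps $\Psi_{1,x}$ preserve $\widehat{\varphi}$, and together with the translations of $\R^3$ they act transitively. Differentiating at $\lambda=1$ with $x=o$ gives
\[
\partial_t\varphi(\oh_t)\big|_{t=1}+\Lie_W\widehat{\varphi}=\tfrac32\widehat{\varphi}
\]
for a vector field $W$. By Lemma \ref{lem-Laplacian}, $\Delta_{\widehat{\varphi}}\widehat{\varphi}=\frac32\widehat{\varphi}-\Lie_{W+\nabla v}\widehat{\varphi}$, where $v=v(\oh_1)$. From \eqref{eqn-rho} we find that $v^{-1}|\nabla v|^2$ equals $\frac14$ in case (I) and $1$ in case (E), which gives the scalar curvature. In case (I), applying \eqref{eqn-scaling} with $\lambda=1$ and $F(w,z)=(w,az)$, $a>0$, replaces $c$ by $a^4c$.
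\end{proof}

\section{Estimates for the Monge--Amp\`ere Flow}

In this section $C$ denotes a positive constant which depends only on the initial data and may change from line to line. We often omit the subscript $t$. Traces and norms are taken with respect to $\omega_t$, with $|\xi|^2=\tr(i\xi\wedge\overline{\xi})$ for a $(1,0)$-form $\xi$. We write
\[
\Delta=\tr\ddb,\qquad\Box=\partial_t-2v\Delta .
\]
Thus $\Box$ is the linearization of \eqref{eqn-potential}, and $\Box v=0$.

\subsection{The Potential and the Speed}

The comparison principle holds for \eqref{eqn-potential}. Indeed, the difference between a subsolution and a supersolution of weight $\chi$, divided by $\rho$, satisfies a linear parabolic inequality on $X$. Its coefficients are bounded on compact time intervals, so the difference stays non-positive if it is so initially.

\begin{lem}
\label{lem-C0}
There are constants $\kappa_1,\kappa_2,t_0>0$, with $\kappa_1=\kappa_2=16$ in case \emph{(E)}, such that
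\[
\kappa_1t^p\rho\leq u_t\leq\kappa_2\big((t+t_0)^p-t_0^p\big)\rho .
\]
\end{lem}

\begin{proof}
In case (E), compactness of $X$ gives $t_0$ with $\omega\leq\oh_{t_0}$. Then
\[
\omega+\ddb(16t^3\rho)\geq\oh_t,\qquad\omega+\ddb\big(16((t+t_0)^3-t_0^3)\rho\big)\leq\oh_{t+t_0}.
\]
Since $v$ is monotone in its argument, the two bounds in the statement are a subsolution and a supersolution of \eqref{eqn-potential}. In case (I), choose $c_1,c_2,t_0>0$ such that, with $\kappa_j=8\sqrt{2c_j}$,
\[
c_1\,\dzz\leq\omega\leq\kappa_2t_0^p\,\ddb\rho+c_2\,\dzz .
\]
The same argument then applies, using the solutions \eqref{eqn-model} with $c=c_1$ and $c=c_2$.
\end{proof}

Next we have an inequality of Aronson--B\'enilan type \cite{AB79}.

\begin{lem}
\label{lem-AB}
At each point of $\Xt$, the function $t^{-2}v_t$ is non-increasing in $t$.
\end{lem}

\begin{proof}
The function $q=\partial_t\log v=2\Delta v$ descends to $X$. Since $|\ddb v|^2\geq\frac12(\Delta v)^2=\frac18q^2$,
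\[
\partial_tq=2\Delta(qv)-12|\ddb v|^2\leq2v\Delta q+4\Re\langle\partial v,\partial q\rangle-\tfrac12q^2 .
\]
The maximum principle gives $q\leq2/t$.
\end{proof}

\subsection{Schwarz Lemmas}

The Ricci form of $\omega_t$ is $-3\,\ddb\log v$. The flow can therefore be written as
\begin{equation}
\label{eqn-super}
\partial_t\omega_t=-2v\Ric(\omega_t)+6v^{-1}\,i\partial v\wedge\overline{\partial}v .
\end{equation}
The last term is non-negative, so the Chern--Lu computation \cite{Lu68} applies as it does for the K\"ahler--Ricci flow \cite{ST07}. In case (E) we use the $\Gamma$-invariant Hermitian metric $\omega_X=\eta+i\vartheta\wedge\overline{\vartheta}$.

\begin{lem}
\label{lem-Schwarz}
The following inequalities hold, and the functions on their left-hand sides descend to $X$.
\begin{itemize}
\item[\emph{(I)}] $\Box\log|dz|^2\leq0$ and $\Box\log(\rho\tr\eta)\leq-v\tr\eta$.
\item[\emph{(E)}] $\Box\log(\rho\tr\omega_X)\leq Cv\tr\omega_X$.
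\end{itemize}
\end{lem}

\begin{proof}
The functions descend because each is built from the trace of a form of weight $\chi$. Let $E$ be a Hermitian holomorphic bundle on $\Xt$ with curvature form $\eta\otimes K$, where $K$ is a Hermitian endomorphism and $K\leq k\,\mathrm{id}$. Let $\xi$ be a nowhere vanishing holomorphic $1$-form with values in $E$. Since $\omega_t$ is K\"ahler, the Bochner formula and \eqref{eqn-super} give
\[
\Delta\log|\xi|^2\geq\frac{\Ric(\xi,\overline{\xi})}{|\xi|^2}-k\tr\eta,\qquad
\partial_t\log|\xi|^2\leq2v\frac{\Ric(\xi,\overline{\xi})}{|\xi|^2}.
\]
Hence $\Box\log|\xi|^2\leq2kv\tr\eta$.

In case (I), taking $E$ trivial gives $\Box\log|dz|^2\leq0$ and $\Box\log|dw|^2\leq0$. The second inequality of (I) follows because $\rho\tr\eta=y^{-3}|dw|^2$ and $\Box\log y^{-3}=-\frac32v\tr\eta$.

In case (E), take $E=T^{1,0}\Xt$ with the metric $\omega_X$, and let $\xi$ be the identity, so that $|\xi|^2=\tr\omega_X$. The coefficients of $\omega_X$ in the coordinates $(w,z)$ do not depend on $z$, so its Chern curvature has the form $\eta\otimes K$. The endomorphism $K$ is $\Gamma$-invariant and hence bounded. The inequality follows because $\eta\leq\omega_X$ and $\log\rho$ is plurisubharmonic.
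\end{proof}

In case (E) we absorb the right-hand side using the potential. Since $u$ does not descend to $X$, we use a ratio. Fix $\epsilon>0$ with $\omega\geq\epsilon\,\ddb\rho$, and put
\[
\widetilde{u}=u+\epsilon\rho,\qquad P=(1+t)^3\rho/\widetilde{u}.
\]
Then $P$ is a function on $X$, and $C^{-1}\leq P\leq C$ by Lemma \ref{lem-C0}.

\begin{lem}
\label{lem-G}
In case \emph{(E)} there is a constant $N>0$ such that $G=\log\big((1+t)^3\rho\tr\omega_X\big)+NP$ satisfies
\[
\Box G\leq\frac{C}{1+t}-v\tr\omega_X .
\]
\end{lem}

\begin{proof}
We have $\ddb\widetilde{u}\leq\omega_t$, so $\Box\widetilde{u}\geq6v-4v>0$. Using $\Delta\log\rho=\frac12\tr\eta$, we obtain
\[
\frac{\Box P}{P}=\Box\log P-2v|\partial\log P|^2
\leq\frac{3}{1+t}-v\tr\eta-2v|\partial\log\widetilde{u}|^2-2v|\partial\log P|^2 .
\]
Since $\partial\log\widetilde{u}+\partial\log P=-\vartheta$, the last two terms sum to at most $-v|\vartheta|^2$. Therefore
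\[
\Box P\leq P\Big(\frac{3}{1+t}-v\tr\omega_X\Big).
\]
Combine this with Lemma \ref{lem-Schwarz} and take $N$ large.
\end{proof}

\subsection{Long-Time Existence and Uniform Bounds}

We first record the local regularity theory, which is standard.

\begin{lem}
\label{lem-local}
Let $\omega'_t$ be a smooth solution of the evolution equation in \eqref{eqn-MA} on $D\times[t_1,t_2)$, where $D\Subset\Xt$ is a coordinate ball. Suppose that the eigenvalues of its coefficient matrix lie in $[L^{-1},L]$. For $D'\Subset D$ and $\delta>0$, all derivatives of $\omega'_t$ on $D'\times[t_1+\delta,t_2)$ are bounded in terms of their order, $L$, $D$, $D'$, $\delta$ and $t_2-t_1$.
\end{lem}

\begin{proof}
We shrink the domain at each step. By the local $\partial\overline{\partial}$-lemma with estimates, $\omega'_{t_1}=\ddb U_{t_1}$ with $U_{t_1}$ uniformly bounded. Put $U_t=U_{t_1}+6\int_{t_1}^tv$. Then $\omega'_t=\ddb U_t$, and writing $\Omega=h\,dw\wedge dz$,
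\[
\partial_tU=6v=6\big(4|h|^{-2}\det U_{j\overline{k}}\big)^{\frac13}.
\]
The function $v$ is bounded and solves the uniformly parabolic equation $\Box v=0$. It is therefore uniformly H\"older continuous, by the Krylov--Safonov theorem \cite{KS80}.

A bounded plurisubharmonic function with bounded Laplacian, whose complex Hessian has positive H\"older continuous determinant, satisfies an interior $C^{2,\nu}$ estimate for some $\nu>0$ \cite{Wan12}. We apply this on each time slice. Since $U$ is Lipschitz in $t$, interpolation shows that $U_{j\overline{k}}$ is also H\"older continuous in $t$. Differentiating the equation and applying the parabolic Schauder estimates gives the higher derivatives.
\end{proof}

\begin{prop}
\label{prop-bounds}
We have $T_{\max}=\infty$, and $C^{-1}\oh_t\leq\omega_t\leq C\oh_t$ for all $t\geq1$.
\end{prop}

\begin{proof}
Suppose that $T_{\max}<\infty$. In case (I), Lemma \ref{lem-Schwarz} and the maximum principle bound $|dz|^2$ and $\rho\tr\eta$. In case (E), Lemma \ref{lem-G} bounds $\rho\tr\omega_X$ on $[0,T_{\max})$. In both cases $\omega_t$ is bounded below by a fixed positive multiple of $\omega$. Lemma \ref{lem-AB} bounds $\omega_t^2/\omega^2$ from above, so $\omega_t$ is uniformly equivalent to $\omega$. By Lemma \ref{lem-local} the solution extends smoothly to $T_{\max}$, and hence beyond it. This contradiction shows that $T_{\max}=\infty$.

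For any $m>1$, Lemma \ref{lem-AB} and the equation $\partial_tu=6v$ give
\[
u_t\geq2t\,v_t,\qquad u_{mt}-u_t\leq2m^3t\,v_t .
\]
Choose $m$ with $\kappa_1m^p\geq2\kappa_2(1+t_0)^p$. Then Lemma \ref{lem-C0} yields
\begin{equation}
\label{eqn-speed}
C^{-1}t^{p-1}\rho\leq v_t\leq Ct^{p-1}\rho\qquad\text{for }t\geq1 .
\end{equation}

In case (I), let $H=t^p\rho\tr\eta$. By Lemma \ref{lem-Schwarz} and \eqref{eqn-speed}, we have $t\,\Box\log H\leq p-C^{-1}H$ for $t\geq1$. So $H\leq C$, and we already know that $|dz|^2\leq C$ for all time. In case (E), Lemma \ref{lem-G}, \eqref{eqn-speed} and the bounds on $P$ give $(1+t)\Box G\leq C-C^{-1}e^G$ for $t\geq1$. So $G\leq C$.

In both cases it follows from \eqref{eqn-rho} that $\tr\oh_t\leq C$ for $t\geq1$. Since \eqref{eqn-speed} also gives $\omega_t^2\leq C\oh_t^2$, the two metrics are uniformly equivalent.
\end{proof}

\section{Convergence of Solutions}

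\subsection{Limits of the Rescaled Flows}

By Proposition \ref{prop-bounds}, we have $C^{-1}\oh_t\leq\omega_t^{\lambda,x}\leq C\oh_t$ for $t\geq1/\lambda$. Let $\lambda_j\to\infty$ and let $x_j\in\Xt$ be arbitrary. By Lemma \ref{lem-local}, a subsequence of $\omega_t^{\lambda_j,x_j}$ converges smoothly on compact subsets of $\Xt\times(0,\infty)$. The limit $\omega_t^\infty$ solves the evolution equation, and
\begin{equation}
\label{eqn-limit-bounds}
C^{-1}\oh_t\leq\omega_t^\infty\leq C\oh_t\qquad\text{for all }t>0 .
\end{equation}
We call $\omega_t^\infty$ a \emph{blow-down}. Put $v^\infty=v(\omega^\infty)$ and $u^\infty_t=6\int_0^tv^\infty$. The rescaled potentials
\[
u_t^{\lambda,x}=\lambda^{-p}\rho(x)^{-1}F_{\lambda,x}^*u_{\lambda t}
\]
satisfy $\partial_tu^{\lambda,x}=6v(\omega^{\lambda,x})$. By Lemma \ref{lem-C0} they also satisfy
\begin{equation}
\label{eqn-rescaled-C0}
\kappa_1t^p\rho\leq u_t^{\lambda,x}\leq\kappa_2(t+t_0/\lambda)^p\rho .
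\end{equation}
Hence they converge locally uniformly to $u^\infty$ along the subsequence.

In case (E), the bounds \eqref{eqn-rescaled-C0} determine $u^\infty$. In case (I) they do not, because the initial metric survives in the $z$-direction. The next two lemmas deal with this case.

\begin{lem}
\label{lem-split}
In case \emph{(I)}, every blow-down has the form $\omega_t^\infty=c\,\dzz+\ddb u_t^\infty$, with $c$ given by \eqref{eqn-c}.
\end{lem}

\begin{proof}
Let $Z=\partial/\partial z$ and $B=|Z|^2=g_{z\overline{z}}$. For any solution on $\Xt$, the Bochner formula $\Delta B=|\nabla Z|^2-\Ric(Z,\overline{Z})$ and \eqref{eqn-super} give
\[
\Box B=6v^{-1}|Zv|^2-2v|\nabla Z|^2 .
\]
The trace of the endomorphism $\nabla Z$ is $\partial_z\log\det(g_{j\overline{k}})=3v^{-1}Zv$. So $|\nabla Z|^2\geq\frac92v^{-2}|Zv|^2$, and
\begin{equation}
\label{eqn-B}
\Box B\leq-3v^{-1}|Zv|^2 .
\end{equation}

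For the solution $\omega_t$, the function $B$ descends to $X$. By \eqref{eqn-B}, $\max_XB_t$ decreases to a limit $c_+$. We claim that $B_t\to c_+$ uniformly. Given $\lambda_j\to\infty$, let $x_j$ be a maximum point of $B_{\lambda_j}$, and pass to a blow-down. The function $B$ for $\omega_t^{\lambda,x}$ is $B_{\lambda t}\circ F_{\lambda,x}$. Hence $B^\infty\leq c_+$, with equality at $(o,1)$. By \eqref{eqn-B} and the strong maximum principle, $B_1^\infty\equiv c_+$.

The maps $F_{1,x}$ are isometries of the complete $\Gamma$-invariant metric $\eta+y\,\dzz$. Choose a compact set $S=S'\times\{|z|\leq L\}$ which contains the ball about $o$ whose radius is the diameter of $X$ in this metric. For $\lambda\geq1$ the set $F_{\lambda,x}(S)$ contains $F_{1,x}(S)$, which projects onto $X$. Thus $B_{\lambda_j}\to c_+$ uniformly on $X$ along the subsequence. Since the sequence $\lambda_j$ was arbitrary, the claim follows.

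We have $\omega_t\wedge y\eta=B_t\,\dzz\wedge y\eta$. By \eqref{eqn-c}, the average of $B_t$ with respect to the volume form $\dzz\wedge y\eta$ equals $c$ for all $t$. Therefore $c_+=c$.

It follows that every blow-down has $B^\infty\equiv c$. By \eqref{eqn-limit-bounds}, the coefficients $g^\infty_{w\overline{w}}$ and $g^\infty_{w\overline{z}}$ tend to zero locally uniformly as $t\to0$, and so does $u_t^\infty$. Letting $\delta\to0$ in the identity $\omega_t^\infty=\omega_\delta^\infty+\ddb(u_t^\infty-u_\delta^\infty)$ proves the lemma in the sense of distributions. By elliptic regularity $u^\infty$ is smooth.
\end{proof}

\begin{lem}
\label{lem-constant}
In case \emph{(I)}, $u_t/(t^{3/2}\rho)\to\kappa$ uniformly on $X$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let
\[
k_+=\limsup_{t\to\infty}\,\max_X\frac{u_t}{t^{3/2}\rho},\qquad k_-=\liminf_{t\to\infty}\,\min_X\frac{u_t}{t^{3/2}\rho}.
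\]
Both are positive and finite by Lemma \ref{lem-C0}. Take a blow-down along times $\lambda_j$ and points $x_j$ at which the ratio tends to $k_+$. Then $u_t^\infty\leq k_+t^{3/2}\rho$ on $\Xt\times(0,\infty)$, with equality at the interior point $(o,1)$. At this point $\partial_tu^\infty=\frac32k_+$, and Lemma \ref{lem-split} gives $\omega^\infty\leq k_+\,\ddb\rho+c\,\dzz$. By \eqref{eqn-rho},
\[
\tfrac32k_+=6v^\infty(o,1)\leq6(2ck_+)^{\frac13}.
\]
Thus $k_+^2\leq128c=\kappa^2$. The same argument with the inequalities reversed gives $k_-\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MA}]
Long-time existence is part of Proposition \ref{prop-bounds}. We show that every blow-down equals $\oh_t$. In case (I) this follows from Lemmas \ref{lem-split} and \ref{lem-constant}. In case (E), \eqref{eqn-rescaled-C0} gives $u_t^\infty=16t^3\rho$. Moreover, since $0<\omega\leq C\,\ddb\rho$,
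\[
0\leq\omega_t^{\lambda,x}-\ddb u_t^{\lambda,x}\leq C\lambda^{-3}\,\ddb\rho .
\]
Hence $\omega_t^\infty=\ddb u_t^\infty=\oh_t$.

Since the sequences $\lambda_j$ and $x_j$ were arbitrary, $\omega_t^{\lambda,x}\to\oh_t$ in $C^\infty_{\mathrm{loc}}$ as $\lambda\to\infty$, uniformly in $x$. Evaluating at $(o,1)$ gives $\sup_{\Xt}|\omega_\lambda-\oh_\lambda|_{\oh_\lambda}\to0$.
\end{proof}

\subsection{Limits of the \texorpdfstring{$G_2$}{G2}-Structures}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The description of $X$ is Proposition \ref{prop-base}. The group $\pi_1(M)=\Lambda\rtimes\Gamma$ is not virtually abelian, because some element of $\Gamma$ acts on $\Lambda$ with an eigenvalue of modulus different from one. By the Cheeger--Gromoll theorem \cite{CG71}, $M$ has no Ricci-flat metric, and hence no torsion-free $G_2$-structure. The flow exists for all time by \eqref{eqn-solution} and Theorem \ref{thm-MA}.

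Statements (a)--(d) are invariant under diffeomorphisms, so we may replace $\varphi_t$ by $\varphi(\omega_t)$. By \eqref{eqn-scaling} and Theorem \ref{thm-MA},
\[
\lambda^{-\frac32}\Psi_{\lambda,x}^*\varphi(\omega_\lambda)=\varphi(\omega_1^{\lambda,x})\longrightarrow\widehat{\varphi}
\]
in $C^\infty_{\mathrm{loc}}(\widetilde{M})$ as $\lambda\to\infty$, uniformly in $x$. The translations of $\R^3$ preserve these forms, so the base point in $\widetilde{M}$ can be chosen freely. Together with Lemma \ref{lem-soliton}, this proves (b).

The form $\lambda^{-3/2}\varphi$ induces the metric $\lambda^{-1}g_\varphi$. The convergence above therefore also gives (a) and the scalar curvature limits in (c). The volume asymptotics follow from \eqref{eqn-metric}, because $v_t/(t^{p-1}\rho)\to p\kappa/6$ uniformly.

It remains to prove (d). By \eqref{eqn-metric}, the projection $M\to X$ is a Riemannian submersion onto the metric with Hermitian form $\omega_t/v_t$. Its fibres are the flat tori $(\R^3/\Lambda,\ v^2(dr^1)^2+v^{-1}|ds|^2)$. Replacing the number $v$ by $\chi(\gamma)v$ gives an isometric torus. Since $\chi\not\equiv1$, we may thus take $v$ in a fixed compact subinterval of $(0,\infty)$, and the fibres have uniformly bounded diameter. After rescaling by $t^{-1}$, their diameter is $O(t^{-1/2})$. By Theorem \ref{thm-MA}, it is now enough to find the limit of $X$ with the Hermitian forms $\oh_t/(t\,v(\oh_t))$.

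In case (E) these forms do not depend on $t$. They equal
\begin{equation}
\label{eqn-limit-E}
\eta+2i\vartheta\wedge\overline{\vartheta},
\end{equation}
which is invariant under the transitive family of maps $F_{1,x}$.

In case (I) they equal $2\eta+4c\kappa^{-1}t^{-3/2}y\,\dzz$, and $2\eta$ corresponds to the Riemannian metric $4y^{-2}|dw|^2$. So $2\log y$ defines a Riemannian submersion from $X$ onto a circle of length $2\log\alpha$, with fibres $(\R\times\CC)/\Lambda_0$. We show that these fibres collapse, by the same density argument as in \cite{TW13}. The projection of $\Lambda_0$ to $\R$ is a non-zero subgroup invariant under multiplication by $\alpha^{-1}$, so it is dense. Hence, for each $\delta>0$, there is $L$ such that $[-\delta,\delta]\times\{|z|\leq L\}$ maps onto the torus. Taking $1\leq y\leq\alpha$, we see that the fibres have diameter at most $C(\delta+Lt^{-3/4})$. Their diameter therefore tends to zero uniformly, which proves (d).
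\end{proof}

\begin{rmk}
When $\chi\equiv1$ the diffeomorphisms $\Theta_t$ converge \cite{PS22}. This fails in case (I). For the solution $\oh_t$ we have $-\nabla v=\frac{1}{4t}y\,\partial_y$, so Theorem \ref{thm-MA} gives $\log(y\circ\Theta_t)=(\frac14+o(1))\log t$ on the universal cover. Each trajectory of $\Theta_t$ thus winds around the limiting circle infinitely many times.
\end{rmk}

\end{document}
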